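\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Go}{{\scriptsize GORW}}
\newcommand{\Or}{{\scriptsize ORRW}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the branching-ruin criterion]{A short proof of the branching-ruin criterion for once-reinforced random walk on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collevecchio, Kious and Sidoravicius showed that the once-reinforced random walk on a tree changes from transient to recurrent when the reinforcement passes the branching-ruin number of the tree. They deduced this from a criterion for walks with arbitrary initial and reinforced weights. We give a short and elementary proof of the general criterion. It uses one explicit submartingale, attached to a single path of the tree, and a cutset read off from the exit distribution of the walk. Only one of the two inequalities originally imposed on the weights is needed, and an example shows that this one cannot be removed.
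\end{abstract}

\maketitle

This paper gives a new proof of the criterion of Collevecchio, Kious and Sidoravicius \cite{CKS} for the recurrence or transience of generalized once-reinforced random walks on trees. The best known case of their criterion says that the critical parameter of the once-reinforced random walk (\Or) is the \emph{branching-ruin number} of the tree, a polynomial analogue of the branching number studied by Lyons \cite{L90}.

The \Or\ goes back to Davis \cite{Dav90}. It is transient for every reinforcement on regular trees \cite{DKL02} and on supercritical Galton--Watson trees \cite{Coll}. Kious and Sidoravicius \cite{KS} found trees of polynomial growth on which it has a phase transition, and \cite{CKS} located the transition on every tree. Much less is known on $\mathbb{Z}^d$; see Elboim and Kozma \cite{EK} for weak reinforcement in high dimensions.

The difficult half of the criterion is transience. In \cite{CKS}, Rubin's exponential clocks are used to couple walks on all paths of the tree, and these walks define a correlated percolation. A two-point estimate shows that this percolation is quasi-independent. A second moment theorem of Lyons (see \cite{L89} and \cite[Theorem 5.19]{LP}) then turns the question into one about an electrical network, and the max-flow min-cut theorem supplies a flow of finite energy. We know of no other proof. The same passage through percolation underlies later work on digging, excited and true self-avoiding walks \cite{CHK,LN,MN,Ngu}.

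The proof below uses none of these steps, and it never compares two paths. Stop the walk when it reaches generation $n$ or returns to the root. If it rarely reaches generation $n$, then the cutset hypothesis provides one path along which the exit distribution is very light. On the other hand, an explicit submartingale shows that the exit distribution cannot be very light along any path. A special case of the same submartingale gives recurrence. The whole argument is contained in Sections \ref{sec:sub}--\ref{sec:trans}, and it relies only on optional stopping and K\"onig's lemma.

Some of the ingredients have classical ancestors. Martingales that correct for the drift at the boundary of the range were used for reinforced walks by Davis \cite{Dav90} and Vervoort \cite{Ver}. Our process is a discrete and truncated relative of the martingales of Az\'ema and Yor \cite{AY}, which are built from a martingale and its running maximum. Taking the exit distribution as a test measure is a standard device of potential theory; see Benjamini, Pemantle and Peres \cite{BPP}. The union bound that gives recurrence is the one in \cite{CKS}.

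\section{The model}

\subsection{Notation}
Throughout, $\G=(V,E)$ is an infinite, locally finite tree with root $\varrho$. The \emph{generation} $|v|$ of a vertex is its distance to $\varrho$. We write $u\le v$ when $u$ lies on the path from $\varrho$ to $v$, and $u\wedge v$ for the last common vertex of the paths from $\varrho$ to $u$ and to $v$. An edge $e$ joins a parent $e^-$ to a child $e^+$. We put $|e|=|e^+|$, and $g\le e$ means $g^+\le e^+$.

A \emph{ray} is an infinite self-avoiding path from $\varrho$. A \emph{cutset} is a set of edges, each lying on some ray, that contains exactly one edge of every ray. The family of all cutsets is $\Pi$. We use the conventions $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\subsection{Definition of the model}
Each edge $e$ has an \emph{initial weight} $w_e\in(0,\infty)$ and a \emph{reinforced weight} $\delta_e\in(0,\infty)$. The \emph{generalized once-reinforced random walk} (\Go) $\X=(X_t)_{t\ge0}$ starts at $X_0=\varrho$. At time $t$, the current weight of $e$ is $\delta_e$ if $\X$ has already crossed $e$, and $w_e$ otherwise. Given $\mathcal{F}_t=\sigma(X_0,\dots,X_t)$, the walk crosses an edge incident to $X_t$ chosen with probability proportional to its current weight. The \Or\ with parameter $\delta$ is the case $w_e=1$, $\delta_e=\delta$ for all $e$.

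Let $T(v)=\inf\{t\ge1:X_t=v\}$. As in \cite{CKS}, we call $\X$ \emph{transient} if $\bP(T(\varrho)=\infty)>0$, and \emph{recurrent} otherwise. For $n\ge1$, put
\[
\sigma_n=\inf\big\{t\ge1:\ |X_t|\in\{0,n\}\big\},\qquad p_n=\bP\big(|X_{\sigma_n}|=n\big).
\]
Below generation $n$, the transition probabilities take finitely many positive values. Whatever its past, a walk in that region therefore goes straight to $\varrho$ with probability bounded away from zero. Hence $\sigma_n<\infty$ almost surely, and
\begin{equation}\label{eq:pn}
p_n\downarrow\bP\big(T(\varrho)=\infty\big)\qquad\text{as }n\to\infty.
\end{equation}

\section{Main results}

\subsection{The critical parameter of the \Or}
The branching-ruin number of $\G$ is
\[
br_r(\G)=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{e\in\pi}|e|^{-\gamma}>0\Big\}\in[0,\infty].
\]

\begin{theorem}[{\cite[Theorem 1]{CKS}}]\label{th:orrw}
On any infinite, locally finite tree $\G$, the \Or\ with parameter $\delta\in(0,\infty)$ is recurrent when $\delta>br_r(\G)$ and transient when $\delta<br_r(\G)$.
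\end{theorem}

\subsection{The general criterion}
For a vertex $v$, the reinforced and initial resistances between $\varrho$ and $v$ are
\[
R(v)=\sum_{g:\,g^+\le v}\frac1{\delta_g},\qquad W(v)=\sum_{g:\,g^+\le v}\frac1{w_g}.
\]
Let $\psi(e)=1$ if $|e|=1$, and let
\begin{equation}\label{eq:psi}
\psi(e)=\frac{R(e^-)}{R(e^-)+1/w_e}\quad\text{if }|e|\ge2,\qquad\qquad \Psi(e)=\prod_{g\le e}\psi(g).
\end{equation}
We also write $\Psi(v)$ for $\Psi(e)$ when $v=e^+$. The criterion is stated in terms of
\[
RT(\G,\X)=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{e\in\pi}\Psi(e)^{\gamma}>0\Big\}
\]
and of the following condition on the weights:
\begin{equation}\label{eq:cond}
\text{there is }M<\infty\text{ such that }W(v)\le M\,R(v)\text{ for all }v\in V.
\end{equation}

\begin{theorem}\label{th:main}
Let $\X$ be a \Go\ on an infinite, locally finite tree $\G$. It is recurrent when $RT(\G,\X)<1$. Under \eqref{eq:cond}, it is transient when $RT(\G,\X)>1$.
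\end{theorem}

This contains \cite[Theorem 5]{CKS}, where transience is proved assuming both $W\le MR$ and $R\le MW$. The second inequality is thus unnecessary. The first cannot simply be deleted, as we show in Section \ref{sec:example}.

\begin{proposition}\label{prop:example}
There is a recurrent \Go\ $\X$ on the binary tree $\G$ with $RT(\G,\X)\ge2$.
\end{proposition}

\begin{remark}
Theorems \ref{th:orrw} and \ref{th:main} say nothing about the critical case. A separate result, \cite[Proposition 3]{CKS}, gives sufficient conditions for recurrence and for transience of the critical \Or. Its recurrence part follows from Proposition \ref{prop:rec} below; we do not reprove its transience part.
\end{remark}

\section{Application to the \Or}

We first recall from \cite{CKS} why the general criterion covers the \Or.

\begin{proof}[Proof of Theorem \ref{th:orrw}]
Here $R(v)=|v|/\delta$ and $W(v)=|v|$, so \eqref{eq:cond} holds with $M=\delta$. Moreover,
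\[
\Psi(e)=\prod_{j=1}^{|e|-1}\Big(1+\frac{\delta}{j}\Big)^{-1}.
\]
Since $\log(1+\delta/j)=\delta/j+O(j^{-2})$, the quantity $|e|^{\delta}\Psi(e)$ stays between two positive constants. Thus $RT(\G,\X)=br_r(\G)/\delta$, and Theorem \ref{th:main} applies.
\end{proof}

\section{A submartingale along a path}\label{sec:sub}

Fix a real number $\lambda\ge1$ and a vertex $x$ with $|x|=n\ge1$. Let $\varrho=x_0,x_1,\dots,x_n=x$ be the path from the root to $x$. We abbreviate $R(x_k)$, $W(x_k)$, $\Psi(x_k)$ to $R_k$, $W_k$, $\Psi_k$, and we write $w_k$, $\delta_k$ for the weights of the edge between $x_{k-1}$ and $x_k$. Then $R_0=0$, $\Psi_1=1$, and
\begin{equation}\label{eq:rec}
R_k-R_{k-1}=\frac1{\delta_k},\qquad \frac{\Psi_k}{\Psi_{k+1}}=1+\frac1{w_{k+1}R_k}\qquad(k\ge1).
\end{equation}
The projection of the walk on the path, and its running maximum, are
\[
k_t=|X_t\wedge x|,\qquad m_t=\max_{s\le t}k_s.
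\]
Define $Z_t=F(k_t,m_t)$, where $F(0,0)=0$ and
\begin{equation}\label{eq:F}
F(k,m)=\Psi_m^{-\lambda}\Big(1-\lambda\,\frac{R_m-R_k}{R_m}\Big)^{+}\qquad(0\le k\le m,\ m\ge1).
\end{equation}
Note that $F(0,m)=0$ and $F(m,m)=\Psi_m^{-\lambda}$ for $m\ge1$. In particular, $Z_1=\one_{\{X_1=x_1\}}$.

\begin{lemma}\label{lem:sub}
Let $\tau=\min\{T(x),T(\varrho)\}$. The process $(Z_{t\wedge\tau})_{t\ge1}$ is a bounded submartingale. If $\lambda=1$, it is a martingale.
\end{lemma}

\begin{proof}
It is bounded because $F$ takes finitely many values. Let $1\le t<\tau$ and $(k,m)=(k_t,m_t)$. Only steps along the path can change $Z$, so we may assume that $X_t=x_k$, with $1\le k\le m<n$. The edges of the path crossed so far are exactly the first $m$. Let $D$ be $\bE[Z_{t+1}-Z_t\mid\mathcal{F}_t]$ multiplied by the total current weight of the edges at $x_k$.

If $k<m$, both edges of the path at $x_k$ are reinforced, and \eqref{eq:rec} gives
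\[
D=\frac{F(k+1,m)-F(k,m)}{R_{k+1}-R_k}-\frac{F(k,m)-F(k-1,m)}{R_k-R_{k-1}}.
\]
For fixed $m$, the value $F(j,m)$ is a convex function of $R_j$, and a linear one if $\lambda=1$. So $D\ge0$, with equality if $\lambda=1$.

If $k=m$, the forward edge still has its initial weight, and \eqref{eq:rec} gives
\begin{align*}
\Psi_m^{\lambda}D&=w_{m+1}\Big[\Big(1+\frac1{w_{m+1}R_m}\Big)^{\lambda}-1\Big]+\delta_m\Big[\Big(1-\frac{\lambda}{\delta_mR_m}\Big)^{+}-1\Big]\\
&\ge\frac{\lambda}{R_m}-\frac{\lambda}{R_m}=0,
\end{align*}
because $(1+y)^\lambda\ge1+\lambda y$ for $y\ge0$. Equality holds if $\lambda=1$, since $\delta_mR_m\ge1$.
\end{proof}

When $\lambda>1$, the process $Z$ vanishes whenever the walk has retreated by a fixed fraction of the resistance $R_{m_t}$. This allows us to bound $Z$ in terms of the present position alone, so that the past of the walk plays no further role. It is also the only place where \eqref{eq:cond} is used.

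\begin{lemma}\label{lem:bound}
Assume \eqref{eq:cond}, let $\lambda>1$, and put $K=\exp\big(M\lambda^2/(\lambda-1)\big)$. Then $F(k,m)\le K\,\Psi_k^{-\lambda}$ for all $1\le k\le m\le n$.
\end{lemma}

\begin{proof}
We may assume that $F(k,m)>0$, that is, $R_m/R_k<\lambda/(\lambda-1)$. Then
\[
\frac{\Psi_k}{\Psi_m}=\prod_{j=k}^{m-1}\Big(1+\frac1{w_{j+1}R_j}\Big)\le\exp\Big(\frac{W_m}{R_k}\Big)\le\exp\Big(\frac{MR_m}{R_k}\Big)\le\exp\Big(\frac{M\lambda}{\lambda-1}\Big).
\]
Hence $F(k,m)\le\Psi_m^{-\lambda}\le K\,\Psi_k^{-\lambda}$.
\end{proof}

\section{Recurrence when $RT(\G,\X)<1$}\label{sec:rec}

If $RT(\G,\X)<1$, then $\inf_{\pi\in\Pi}\sum_{e\in\pi}\Psi(e)=0$. The first assertion of Theorem \ref{th:main} therefore follows from the next bound.

\begin{proposition}\label{prop:rec}
For every cutset $\pi$, we have $\bP(T(\varrho)=\infty)\le\sum_{e\in\pi}\Psi(e)$.
\end{proposition}

\begin{proof}
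Let $x\ne\varrho$ and apply Lemma \ref{lem:sub} with $\lambda=1$. The martingale is nonnegative, has mean at most $1$, and ends at the value $1/\Psi(x)$ on the event $\{T(x)<T(\varrho)\}$. Thus
\[
\bP\big(T(x)<T(\varrho)\big)\le\Psi(x).
\]
On $\{T(\varrho)=\infty\}$, the walk almost surely reaches every generation. By K\"onig's lemma its range then contains a ray, so it visits $e^+$ for some $e\in\pi$. A union bound finishes the proof.
\end{proof}

\section{Transience when $RT(\G,\X)>1$}\label{sec:trans}

If $RT(\G,\X)>1$, there is $\gamma>1$ such that
\begin{equation}\label{eq:a}
a:=\inf_{\pi\in\Pi}\sum_{e\in\pi}\Psi(e)^{\gamma}>0.
\end{equation}
The next statement therefore completes the proof of Theorem \ref{th:main}. Let $\kappa=\min_{|v|=1}\bP(X_1=v)$, which is positive.

\begin{proposition}\label{prop:trans}
Assume \eqref{eq:cond} and \eqref{eq:a}. Choose $\lambda\in(1,\gamma)$, put $\beta=1-\lambda/\gamma>0$, and let $K$ be as in Lemma \ref{lem:bound}. Then
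\[
\bP\big(T(\varrho)=\infty\big)\ge\min\big\{a,\ (\beta\kappa/K)^{1/\beta}\big\}>0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:pn}, it suffices to fix $n$ with $p_n<a$ and to show that $p_n\ge(\beta\kappa/K)^{1/\beta}$. Write $\sigma=\sigma_n$ and, for $v\ne\varrho$,
\[
\nu(v)=\bP(v\le X_\sigma).
\]
The event $\{v\le X_\sigma\}$ is contained in $\{|X_\sigma|=n\}$, so $\nu(v)\le p_n$.

We first claim that some vertex $x$ of generation $n$ satisfies
\begin{equation}\label{eq:light}
\nu(v)\le\Psi(v)^{\gamma}\qquad\text{for all }v\le x,\ v\ne\varrho.
\end{equation}
Otherwise every ray has a first vertex $v\neq\varrho$ with $\nu(v)>\Psi(v)^\gamma$. The edges $e$ for which $e^+$ is such a first vertex form a cutset $\pi$. None of these vertices is an ancestor of another, so the events $\{e^+\le X_\sigma\}$, $e\in\pi$, are disjoint. This yields the contradiction
\[
a\le\sum_{e\in\pi}\Psi(e)^{\gamma}\le\sum_{e\in\pi}\nu(e^+)\le p_n<a.
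\]

Now consider the process $Z$ of Section \ref{sec:sub} for this vertex $x$. Put $\nu_k=\nu(x_k)$ for $1\le k\le n$, and $\nu_{n+1}=0$. Then $\bP(k_\sigma=k)=\nu_k-\nu_{k+1}$ for $1\le k\le n$, while $Z_\sigma=0$ if $k_\sigma=0$. Since $1\le\sigma\le\tau$ and $\sigma<\infty$ almost surely, Lemma \ref{lem:sub}, optional stopping and Lemma \ref{lem:bound} give
\[
\kappa\le\bE[Z_1]\le\bE[Z_\sigma]\le K\sum_{k=1}^{n}\Psi_k^{-\lambda}\,(\nu_k-\nu_{k+1}).
\]
By \eqref{eq:light}, we have $\Psi_k^{-\lambda}\le s^{-\lambda/\gamma}$ whenever $0<s\le\nu_k$. Therefore
\[
\kappa\le K\sum_{k=1}^{n}\int_{\nu_{k+1}}^{\nu_k}s^{-\lambda/\gamma}\,ds\le K\int_0^{p_n}s^{-\lambda/\gamma}\,ds=\frac{K}{\beta}\,p_n^{\beta},
\]
which is the required bound on $p_n$.
\end{proof}

\section{A counterexample: proof of Proposition \ref{prop:example}}\label{sec:example}

This section is not needed for Theorems \ref{th:orrw} and \ref{th:main}. The idea is that, without \eqref{eq:cond}, a change of finitely many weights can move $RT(\G,\X)$ across $1$, although it cannot affect recurrence.

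\begin{proof}[Proof of Proposition \ref{prop:example}]
Let every vertex of $\G$ have two children. For $b>0$, let $\X^b$ be the \Go\ with $w_e=1$ for all $e$, with $\delta_e=b$ for $|e|=1$, and with $\delta_e=4^{|e|}$ for $|e|\ge2$. Then $1/b\le R(v)\le1/b+1/12$ for all $v\ne\varrho$.

For $b=4$, we get $\psi(e)\le1/4$ whenever $|e|\ge2$. Hence $\sum_{|e|=n}\Psi(e)\le2^n4^{1-n}\to0$, and $\X^4$ is recurrent by Proposition \ref{prop:rec}.

For $b=1/3$, we get $\psi(e)\ge3/4$, so $\Psi(e)^2\ge2^{-|e|}$. A uniformly chosen ray contains $e$ with probability $2^{-|e|}$, so $\sum_{e\in\pi}2^{-|e|}=1$ for every cutset $\pi$. Thus $RT(\G,\X^{1/3})\ge2$.

Suppose that $\X^{1/3}$ were transient. At each visit to generation $1$, it steps to $\varrho$ with conditional probability bounded away from zero. So on $\{T(\varrho)=\infty\}$ it almost surely visits generation $1$ only finitely often. Consequently, there is a finite trajectory, avoiding $\varrho$ after time $0$ and ending in generation $2$, such that with positive probability $\X^{1/3}$ follows it and never visits generation $1$ again. The walk $\X^4$ also follows this trajectory with positive probability, and the transition probabilities from generations at least $2$ do not depend on $b$. Then $\X^4$ would be transient, a contradiction. So $\X^{1/3}$ is recurrent.
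\end{proof}

\end{document}
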